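\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator{\simp}{simp}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Homeo}{Homeo}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\TOP}{\mathrm{TOP}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\Rfd}{\mathcal{R}^{fd}}
\newcommand{\Rex}{\mathcal{R}^{\%}}
\newcommand{\Aex}{A^{\%}}

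\title{The geometric assembly map by inclusion and exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{19D10, 19J10, 55R10}

\begin{document}

\begin{abstract}
We give a short proof of Steimle's formula for the geometric assembly map on
stabilized structure spaces. After one change of the parameter space, which
preserves homology, the higher Whitehead torsion becomes an additive function on
the subcomplexes of a polyhedron. This function takes the same value on all
simplices, so it is a multiple of the Euler characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Let $p\colon E\to B$ be a bundle of compact topological manifolds, with or without
boundary. The structure space $\calS_n(p)$ parametrizes bundles of compact
$n$-manifolds over $B$ that are equipped with a fiber homotopy equivalence to $p$.
Multiplying the fibers by $I=[0,1]$ raises $n$ by one, and in the limit one obtains
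the stable structure space $\calS_\infty(p)$. For a bundle $X\to *$ it is written
$\calS_\infty(X)$.

Suppose that $B$ is a compact connected topological manifold. Then the total space
of a structure on $p$ is a manifold, and forgetting its projection to $B$ gives the
\emph{geometric assembly map}
\[\alpha\colon\calS_\infty(p)\to\calS_\infty(E).\]

A stable structure has two invariants. One is its vertical tangent bundle $T^v$.
The other is its parametrized Whitehead torsion $\tau$, which Steimle \cite{Ste12}
defined using the characteristics of Dwyer--Weiss--Williams \cite{DWW03}. The
torsion lies in the infinite loop space $\bar R(p)$ of sections of the fibration
over $B$ with fibers $\Omega\Wh(p^{-1}(b))$. Hoehn \cite{Hoe09} proved that
\[(\tau,T^v)\colon \calS_\infty(p)\to \bar R(p)\times\map(E,B\TOP)\]
is a weak homotopy equivalence.

To express $\alpha$ in these terms, fix $b\in B$, let $i\colon F\to E$ be the
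inclusion of the fiber over $b$, and write $\chi_e$ for the Euler characteristic.
Put
\[\beta\colon\bar R(p)\xrightarrow{\ \res_b\ }\Omega\Wh(F)
\xrightarrow{\ \chi_e(B)\cdot i_*\ }\Omega\Wh(E)=\bar R(E).\]
We give a new proof of the main result of \cite{Ste12}, which is Theorem 1.2 there.

\begin{thm}[Steimle]\label{thm:main}
For every bundle $p\colon E\to B$ of compact topological manifolds over a compact
connected topological manifold, the square
\[\xymatrix{
\calS_\infty(p)\ar[d]_\alpha\ar[rr]^-{(\tau,T^v)}_-\simeq
 && \bar R(p)\times\map(E,B\TOP)\ar[d]^{\beta\times(+p^*TB)}\\
\calS_\infty(E)\ar[rr]^-{(\tau,T^v)}_-\simeq
 && \bar R(E)\times\map(E,B\TOP)
}\]
is homotopy commutative, where $+p^*TB$ denotes Whitney sum with $p^*TB$.
\end{thm}

As in \cite{Ste12}, the horizontal maps are equivalences by Hoehn's theorem, and
the task is to prove commutativity. Her theorem plays no part in that.

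The original proof is an induction over a handle decomposition. Its inductive step
is an additivity theorem for $\tau$ on spaces of split structures. That theorem
needs classifying spaces for split fibrations, a body of results on gluing
fibrations, and the additivity theorem of Badzioch--Dorabia\l a \cite{BD07}. It
then has to be extended to the stable structure space.

We use none of these. Suppose first that $B$ is triangulated. The torsion is defined
by giving a bundle a discrete structure group, at the cost of changing the parameter
space by a homology equivalence. We make this change once, in such a way that the
part over each simplex of $B$ is preserved. Every subcomplex $K\subset B$, manifold
or not, then has a torsion $t(K)$ in the single abelian group
$[\calS_\infty(p),\Omega\Wh(E)]$. The defining relation of a Grothendieck group
gives
\[t(K\cup L)+t(K\cap L)=t(K)+t(L).\]
All simplices have the torsion of a point, so $t(B)=\chi_e(B)\cdot t(\text{point})$.
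The stabilization maps are morphisms of the indexing category throughout, so no
separate passage to the limit is needed. A general $B$ is treated in the same way,
because its product with a suitable disc is a disc bundle over a polyhedron.

Two substantial results are quoted in the proof. One is the Mather--Thurston theorem
on groups of homeomorphisms, whose absolute case is already needed to define $\tau$.
The other is the existence of triangulable normal disc bundles \cite{KS77}, which is
needed only if $B$ is not triangulable.

Several ideas come from earlier work. The passage to discrete structure groups is
from \cite{DWW03}. Closest to our argument is \cite{BD07}, where additivity for a
codimension one splitting is reduced to discrete structure groups and then read off
from cofibration sequences. The map of spectra in Lemma \ref{lem:K0} is a form of the
coassembly map of bivariant $A$-theory \cite{Wil00,RS20}. The stable inverse in the
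appendix is found by Milnor's method \cite{Mil64}. The short argument for tangent
bundles is Steimle's, and is included to make the proof complete. For other
approaches to the underlying invariants, see \cite{RS20}, which constructs an
excisive characteristic from cobordism categories, and \cite{Har26}, which treats
the classical torsion by means of cosheaves.

\subsection*{Organization of the paper}
Sections \ref{sec:flat} and \ref{sec:review} recall the structure spaces and the
torsion. Section \ref{sec:add} proves the inclusion--exclusion formula, and
section \ref{sec:adapted} constructs the change of parameter space. Theorem
\ref{thm:main} is deduced in section \ref{sec:assembly}. The appendix contains the
lemma on disc bundles.

\section{Structure spaces and flat structures}\label{sec:flat}

In this section we fix notation and state the Mather--Thurston theorem. Manifolds
are topological and may have boundary. A \emph{disc} is a space homeomorphic to some
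$I^d$. We make the usual set-theoretic conventions, under which our categories are
small and pull-backs, push-forwards and products are strictly functorial.

A \emph{system} $T$ is a sequence of simplicial sets $T_0\to T_1\to\cdots$, whose
maps are called stabilization. A map of systems may shift the index by a constant.
We write $T_\infty=\hocolim_n|T_n|$. The category $\simp T$ has as objects the
simplices of all the $T_n$. It has one morphism $x'\to x$ for each way of obtaining
$x'$ from $x$ by a simplicial operator followed by an iterated stabilization. Being
the category of elements of $T$, it satisfies $|\simp T|\simeq T_\infty$.

A map of systems $T'\to T$ is a \emph{homology equivalence} if it induces
isomorphisms on integral homology for each $n$. The same then holds for
$T'_\infty\to T_\infty$. Hence
\begin{equation}\label{eq:detect}
[T_\infty,R]\xrightarrow{\ \cong\ }[T'_\infty,R]
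\quad\text{for every infinite loop space } R.
\end{equation}

The structure spaces come from a system $\calS(p)$. A $k$-simplex of $\calS_n(p)$ is
a bundle $M\to\Delta^k\times B$ of compact $n$-manifolds, together with a map
$\varphi\colon M\to E$ over $B$ that restricts to homotopy equivalences between
fibers. Stabilization replaces $(M,\varphi)$ by $(M\times I,\varphi\circ\pr)$.

\begin{defn}
A \emph{flat structure} on a bundle $M\to\Delta^k$ is an equivalence relation
$\theta$ on $M$ for which $M\to\Delta^k\times M/\theta$ is a homeomorphism. The
equivalence classes are called \emph{leaves}.
\end{defn}

Thus a flat structure is a trivialization, taken up to a homeomorphism of the fiber.
It pulls back along simplicial operators. It also induces a flat structure on
$M\times I$, with leaf space $M/\theta\times I$.

For a compact manifold $X$ and a closed subset $A\subset X$, let $\Fl(X,A)$ be the
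simplicial set whose $k$-simplices are the flat structures on $\Delta^k\times X$
that agree with the product structure near $\Delta^k\times A$. This is the quotient
$G_\bullet/G_0$, where $G_\bullet$ is the simplicial group of homeomorphisms of $X$
that are the identity near $A$. It is often denoted by $\bar BG$.

\begin{thm}[Mather, Thurston, McDuff]\label{thm:MT}
The simplicial set $\Fl(X,A)$ has the integral homology of a point.
\end{thm}

See \cite{McD80}. The form stated here is \cite[Theorem A.15]{WW14}, applied to $X$
stratified by its interior and its boundary. The case $A=\emptyset$ is the one behind
\cite[Theorem 2.5]{DWW03}.

The theorem is applied as follows. Suppose that the pull-back of a map of simplicial
sets over each simplex is a projection
$\Delta^k_\bullet\times\Fl(X,A)\to\Delta^k_\bullet$. Then the map is a bundle with
acyclic fibers, and so it is a homology equivalence. For example, let
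$\calS^\flat(X)$ be the system of simplices $(M,\varphi)$ of $\calS(X)$ together
with a flat structure on $M$. Trivializing $M$ shows that
$\calS^\flat(X)\to\calS(X)$ is a homology equivalence.

\section{Review of the parametrized Whitehead torsion}\label{sec:review}

We now recall the definition of $\tau$. For flat families it makes sense for compact
Euclidean neighborhood retracts (ENRs), and we record it in that generality.

\subsection{Characteristics}
All $K$-theories are regarded as spectra. For a compact ENR $X$, let $\Rfd(X)$ be
the Waldhausen category of homotopy finitely dominated retractive spaces over $X$,
so that $A(X)=K(\Rfd(X))$. The homotopy fiber of the assembly map $\Aex(X)\to A(X)$
is $\Omega\Wh(X)$. We use the same symbol for its infinite loop space.

The model of $\Aex(X)$ in \cite[\S\S7--8]{DWW03}, see also \cite[\S2]{BD07}, comes
with a second Waldhausen category $\Rex(X)$ of retractive spaces over $X$, and with
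an exact forgetful functor $\Rex(X)\to\Rfd(X)$. Both categories are functors of $X$
by push-forward. We need two features of this construction.
\begin{enumerate}
\item[(R1)] A compact ENR $X'$ over $X$ gives an object $X\amalg X'$ of $\Rex(X)$.
Embeddings $X'\to X''$ over $X$ give cofibrations, and cell-like maps give weak
equivalences.
\item[(R2)] The map $K(\Rex(X))\to A(X)$ factors naturally through the assembly map.
\end{enumerate}
The only cell-like maps we shall meet are, up to homeomorphism, projections
$D\times X'\to X'$ with $D$ a disc.

Let $\calR$ be a functor from a small category $\calJ$ to Waldhausen categories. A
\emph{characteristic} $c$ for $\calR$ consists of objects $c_j\in\calR(j)$ and of
weak equivalences $f^!\colon f_*c_i\to c_j$ for all $f\colon i\to j$, such that
$\id^!=\id$ and $(gf)^!=g^!\circ g_*(f^!)$. The functors
\begin{equation}\label{eq:char}
\calJ/j\to w\calR(j),\qquad (f\colon i\to j)\mapsto f_*c_i,
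\end{equation}
are natural in $j$. Combined with the maps $|w\calR(j)|\to\Omega^\infty K(\calR(j))$,
they define a class
\[\langle c\rangle\in\pi_0\holim_{j\in\calJ}K(\calR(j)).\]

\subsection{The torsion of a family of spans}
A \emph{span} is a diagram $Z\leftarrow Y\to X$ of homotopy equivalences between
compact ENRs. A \emph{family} $\xi$ over a small category $\calI$ is a functor from
$\calI$ to spans whose morphisms act by cell-like maps on $Z$ and on $X$.

A family gives a diagram of Waldhausen categories
\begin{equation}\label{eq:five}
\calR_\xi=\bigl(\Rex(Z)\to\Rfd(Z)\leftarrow\Rfd(Y)\to\Rfd(X)\leftarrow\Rex(X)\bigr),
\end{equation}
indexed by the product of $\calI$ with a zigzag of five objects. By (R1), the objects
\[Z\amalg Z,\quad Z\amalg Z,\quad Y\amalg Y,\quad X\amalg X,\quad X\amalg X\]
form a characteristic $c(\xi)$ for $\calR_\xi$. By (R2), the $K$-theory of
\eqref{eq:five} maps to the zigzag
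\[\Aex(Z)\to A(Z)\leftarrow A(Y)\to A(X)\leftarrow\Aex(X).\]
Since $Y\to Z$ and $Y\to X$ are homotopy equivalences, the homotopy limit of this
zigzag is naturally equivalent to the homotopy pull-back
$\Aex(X)\times_{A(X)}\Aex(X)$. Subtracting the second coordinate from the first maps
it to $\Omega\Wh(X)$. These steps are natural for all maps of spans, cell-like or
not. They yield a homomorphism
\[\delta\colon\pi_0\holim K(\calR_\xi)\to\pi_0\holim_{\calI}\Omega\Wh(X).\]

\begin{defn}
The \emph{torsion} of the family $\xi$ is $\tau(\xi)=\delta\langle c(\xi)\rangle$.
\end{defn}

The torsion commutes with restriction along functors $\calI'\to\calI$. If
$\xi\to\xi'$ is a natural transformation of families that is cell-like on the outer
terms, then it carries $\tau(\xi)$ to $\tau(\xi')$. To see this, view it as a family
over $\calI\times[1]$.

\subsection{The torsion on structure spaces}
Let $X$ be a compact manifold. The spans
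\begin{equation}\label{eq:span}
M/\theta\leftarrow M\xrightarrow{\varphi}X
\end{equation}
form a family over $\simp\calS^\flat(X)$. Indeed, simplicial operators act on
$M/\theta$ by homeomorphisms, and stabilization acts by the projection
$M/\theta\times I\to M/\theta$. The torsion of this family lies in
$[\calS^\flat_\infty(X),\Omega\Wh(X)]$. By \eqref{eq:detect} it comes from a unique
homotopy class
\[\tau\colon\calS_\infty(X)\to\Omega\Wh(X).\]
The following property is immediate from the definition.
\begin{enumerate}
\item[(T1)] Let $a\colon T\to\calS(X)$ be a map of systems. Suppose that the bundles
it assigns to the simplices of $T$ carry flat structures, compatibly with simplicial
operators and stabilization. Then $\tau\circ a$ is the torsion of the family
\eqref{eq:span} over $\simp T$.
\end{enumerate}

For a bundle $p$ the construction is performed fiberwise. A $k$-simplex
$(M,\varphi)$ of $\calS_n(p)$ and a singular simplex $s\colon\Delta^k\to B$ give a
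map $M_s\to E_s$ of bundles over $\Delta^k$. Flat structures $\theta$ and $\theta'$
on these bundles give a span $M_s/\theta\leftarrow M_s\to E_s/\theta'$. Forgetting
$\theta$ and $\theta'$ is a bundle with acyclic fibers, so it does not change the
homotopy limit of the spectra $\Omega\Wh(E_s)$. Thus the torsion of this family is a
homotopy class
\[\tau\colon\calS_\infty(p)\to\bar R(p)=\holim_s\Omega\Wh(E_s).\]
Taking $s$ constant and $\theta'$ the product structure gives the only fact about
this map that we need:
\begin{enumerate}
\item[(T2)] $\res_b\circ\tau\simeq\tau\circ\res_b\colon
\calS_\infty(p)\to\Omega\Wh(F)$.
\end{enumerate}

\begin{rem}
This is the map defined in \cite[\S\S3, 4 and 7]{Ste12}, written for the
tautological bundle over the structure space. The first three entries of $c(\xi)$
are the excisive characteristic of $M$, and $\delta$ subtracts that of the target
from it. In \cite{Ste12} these characteristics are formed over classifying spaces and
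then pulled back, which gives the same result because they commute with base change.
They are compared there along a fibration over a cylinder that joins $M$ to the
target. This fibration maps to the constant one by a fiber homotopy equivalence which
is $\varphi$ at one end and the identity at the other. Hence the resulting path is
homotopic to the one given by $\varphi$. Successive values of $n$ are linked by the
cell-like projections $M/\theta\times I\to M/\theta$ in both descriptions.
\end{rem}

\begin{lem}\label{lem:nat}
Let $h\colon X\to X'$ be a homeomorphism of compact manifolds, and let $D$ be a
disc. Then, as maps on $\calS_\infty(X)$,
\[\tau\circ h_*\simeq h_*\circ\tau
\qquad\text{and}\qquad
\pr_*\circ\tau\circ(D\times-)\simeq\tau.\]
\end{lem}

\begin{proof}
By \eqref{eq:detect} we may work on $\calS^\flat(X)$. There, by (T1), the maps
$\tau\circ h_*$ and $\tau\circ(D\times-)$ are the torsions of the families
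\[M/\theta\leftarrow M\to X'\qquad\text{and}\qquad
D\times M/\theta\leftarrow D\times M\to D\times X.\]
The first receives a natural transformation from \eqref{eq:span}, given by $h$. The
second maps to \eqref{eq:span} by projection. Both transformations are cell-like.
\end{proof}

\section{Inclusion and exclusion}\label{sec:add}

We show next that the torsion is additive within a fixed family
$\xi=(Z\leftarrow Y\to X)$. A \emph{subfamily} is a family
$\xi'=(Z'\leftarrow Y'\to X')$ consisting of subspaces of $Z$, $Y$ and $X$, with all
maps obtained by restriction. Write $\tau_X(\xi')$ for the image of $\tau(\xi')$ in
$\pi_0\holim_\calI\Omega\Wh(X)$. It is zero for the empty subfamily.

\begin{prop}\label{prop:add}
If $\xi_1$, $\xi_2$ and their termwise union and intersection are subfamilies of
$\xi$, then
\[\tau_X(\xi_1\cup\xi_2)+\tau_X(\xi_1\cap\xi_2)=\tau_X(\xi_1)+\tau_X(\xi_2).\]
\end{prop}

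The characteristics for a diagram $\calR$ form a category $\Ch(\calR)$, in which a
morphism is a collection of maps $c_j\to c'_j$ commuting with the maps $f^!$. Call a
morphism a cofibration if all its components are cofibrations. Push-outs along
cofibrations exist and are formed componentwise: the functors $f_*$ preserve them,
and the induced maps $f^!$ are weak equivalences by the gluing axiom. So
$\Ch(\calR)$ is a Waldhausen category, with the isomorphisms as weak equivalences.

\begin{lem}\label{lem:K0}
The rule $c\mapsto\langle c\rangle$ defines a homomorphism
$K_0(\Ch(\calR))\to\pi_0\holim K(\calR)$.
\end{lem}

\begin{proof}
Letting $c$ vary in \eqref{eq:char} gives functors
$\calJ/j\times\Ch(\calR)\to\calR(j)$, natural in $j$. They are exact in the second
variable and take morphisms of $\calJ/j$ to weak equivalences. Applying the
$S_\bullet$-construction \cite[\S1.3]{Wal85}, we get natural maps of spectra
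\[|\calJ/j|_+\wedge K(\Ch(\calR))\to K(\calR(j)).\]
Their adjoint $K(\Ch(\calR))\to\holim K(\calR)$ sends the class of $c$ to
$\langle c\rangle$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:add}]
For a subfamily $\xi'$, let $\bar c(\xi')\in\Ch(\calR_\xi)$ be the push-forward of
$c(\xi')$. Its entries are $Z\amalg Z'$, $Y\amalg Y'$ and $X\amalg X'$. Naturality
of $\delta$ gives $\tau_X(\xi')=\delta\langle\bar c(\xi')\rangle$. The square
\[\xymatrix{
\bar c(\xi_1\cap\xi_2)\ar[r]\ar[d] & \bar c(\xi_1)\ar[d]\\
\bar c(\xi_2)\ar[r] & \bar c(\xi_1\cup\xi_2)
}\]
is a push-out, and its maps are cofibrations by (R1). The two rows therefore have
isomorphic cofibers, so the desired relation holds in $K_0(\Ch(\calR_\xi))$. Now
apply Lemma \ref{lem:K0} and $\delta$.
\end{proof}

\section{Flat structures over a triangulated base}\label{sec:adapted}

To use Proposition \ref{prop:add} we need flat structures that respect a
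triangulation. Let $P$ be a finite simplicial complex. For a bundle
$N\to\Delta^k\times P$ and a subset $K\subset P$, write $N_K$ for the part of $N$
over $\Delta^k\times K$.

\begin{prop}\label{prop:flat}
Let $S$ be a system. Suppose that each $k$-simplex of $S$ is assigned a bundle of
compact manifolds $N\to\Delta^k\times P$, so that simplicial operators act by
pull-back and stabilization acts by product with $I$. Then there are a homology
equivalence $u\colon T\to S$ and, for each simplex of $T$, a flat structure on the
corresponding bundle $N\to\Delta^k$, such that
\begin{enumerate}
\item the flat structures are compatible with simplicial operators and
stabilization;
\item $N_K$ is a union of leaves, for every subcomplex $K\subset P$.
\end{enumerate}
\end{prop}

Note that a leaf is not required to lie over a single point of $P$.

\begin{proof}
In each simplex $\sigma$ of $P$ fix a radial collar
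$C_\sigma\cong\partial\sigma\times I$ of $\partial\sigma=\partial\sigma\times0$. It
is empty if $\sigma$ is a vertex. By a \emph{collar of $N$ over $\sigma$} we mean a
bundle isomorphism
\[\kappa_\sigma\colon N_{\partial\sigma}\times I\to N_{C_\sigma}\]
over $\Delta^k\times C_\sigma$ that extends the identity of $N_{\partial\sigma}$.

For a subcomplex $K$, define a system $T^K$. A $k$-simplex consists of a $k$-simplex
of $S$, collars $\kappa_\sigma$ for all $\sigma\subset K$, and a flat structure
$\theta$ on $N_K\to\Delta^k$. For every $\sigma\subset K$ we require:
\begin{itemize}
\item $N_\sigma$ is a union of leaves;
\item near $N_{\partial\sigma}$, the restriction of $\theta$ to $N_\sigma$
corresponds under $\kappa_\sigma$ to the flat structure on
$N_{\partial\sigma}\times I$ induced from $N_{\partial\sigma}$.
\end{itemize}
Stabilization multiplies all these data by $I$. We have $T^\emptyset=S$, and $T=T^P$
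satisfies (1) and (2). It remains to show that $T^{K\cup\sigma}\to T^K$ is a homology
equivalence whenever $\sigma\cap K=\partial\sigma$. Factor this map as
\[T^{K\cup\sigma}\to T'\to T^K,\]
where a simplex of $T'$ is a simplex of $T^K$ together with a collar
$\kappa_\sigma$.

The second map is a trivial Kan fibration for each $n$. Indeed, extending a collar
from $\partial\Delta^k$ to $\Delta^k$ means extending an isomorphism between two
bundles over $\Delta^k\times\partial\sigma\times I$ from the subspace
\[(\partial\Delta^k\times\partial\sigma\times I)\cup
(\Delta^k\times\partial\sigma\times0).\]
This is possible by the covering homotopy theorem.

For the first map, fix a $k$-simplex of $T'$. Trivialize $N$ over the contractible
space $\Delta^k\times\overline{\sigma\setminus C_\sigma}$, and extend the
trivialization along $\kappa_\sigma$. This gives
$N_\sigma\cong\Delta^k\times\sigma\times Q$, with $Q$ a compact manifold and
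$\kappa_\sigma$ the standard collar. The given leaves in $N_{\partial\sigma}$ are the
graphs of the maps $s\mapsto g(s)(z)$, $z\in\partial\sigma\times Q$, for some map
\[g\colon\Delta^k\to\Homeo(\partial\sigma\times Q)\]
sending the first vertex to the identity. Contracting $\Delta^k$ to that vertex, we
find a homotopy $g_t$ with $g_t=g$ for $t$ near $0$ and with $g_1$ constant at the
identity. Apply $g_t(s)$ on level $t$ of the collar, and the identity outside the
collar. This defines a flat structure $\theta_0$ on $N_\sigma$ which has the required
form near $N_{\partial\sigma}$.

Since $N_{K\cup\sigma}=N_K\cup_{N_{\partial\sigma}}N_\sigma$, a lift of our simplex to
$T^{K\cup\sigma}$ is the same as a flat structure on $N_\sigma$ that agrees with
$\theta_0$ near $N_{\partial\sigma}$. This remains true after applying any simplicial
operator. Using $\theta_0$ to trivialize $N_\sigma$, we identify the pull-back of
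$T^{K\cup\sigma}\to T'$ over our simplex with
\[\Delta^k_\bullet\times\Fl(\sigma\times Q,\partial\sigma\times Q).\]
By Theorem \ref{thm:MT}, the first map is a homology equivalence too.
\end{proof}

\section{The geometric assembly map}\label{sec:assembly}

We can now prove Theorem \ref{thm:main}. Its target is a product, and we treat the
two factors in turn.

\subsection{The torsion}
Let $f\colon V\to B$ be a map from a compact manifold, and let
$\bar f\colon f^*E\to E$ be the map covering it. Pull a structure on $p$ back to $V$
and regard the result as a bundle over $\Delta^k$. This defines a map of systems
$\alpha_f\colon\calS(p)\to\calS(f^*E)$, whose target is the structure system of the
compact manifold $f^*E$. Set
\[e(V,f)=\bar f_*\circ\tau\circ\alpha_f\ \in\ G:=[\calS_\infty(p),\Omega\Wh(E)].\]
Then $e(B,\id)=\tau\circ\alpha$. For the inclusion of the point $b$ we obtain, by
(T2), the element
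\[\gamma:=i_*\circ\res_b\circ\tau.\]
So we have to show that $e(B,\id)=\chi_e(B)\cdot\gamma$.

\begin{lem}\label{lem:disc}
Let $D$ be a disc.
\begin{enumerate}
\item $e(D\times V,f\circ\pr)=e(V,f)$.
\item $e(V,f)$ depends only on the homotopy class of $f$.
\item $e(D,f)=\gamma$ for every map $f\colon D\to B$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\alpha_{f\circ\pr}=D\times\alpha_f$, so (1) follows from Lemma
\ref{lem:nat}.

For (2), cover a homotopy $f_t$ by a continuous family of bundle isomorphisms
$h_t\colon f_t^*E\to f_0^*E$ with $h_0=\id$. Given a $k$-simplex $(M,\varphi)$ of
$\calS(p)$ and a simplicial map $\lambda\colon\Delta^k\to I$, pull $M$ back along
\[\Delta^k\times V\to\Delta^k\times B,\qquad(s,v)\mapsto(s,f_{\lambda(s)}(v)).\]
Map the part over $s$ to $f_0^*E$ by $\varphi$ followed by $h_{\lambda(s)}$. This is
a simplicial homotopy from $\alpha_{f_0}$ to $h_{1*}\circ\alpha_{f_1}$, and it
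commutes with stabilization. Now (2) follows from Lemma \ref{lem:nat} and from
$\bar f_0\circ h_1\simeq\bar f_1$.

As $B$ is connected, any map $D\to B$ is homotopic to the constant map at $b$. So (3)
follows from (1) and (2).
\end{proof}

\begin{thm}\label{thm:torsion}
$\tau\circ\alpha\simeq\beta\circ\tau\colon\calS_\infty(p)\to\Omega\Wh(E)$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:refiber} there are a disc $D$, a finite simplicial complex $P$ and
a disc bundle $r\colon D\times B\to P$. (If $B$ is triangulated, take $D$ to be a
point and $r=\id$.) In particular $\chi_e(P)=\chi_e(B)$. For a subcomplex
$K\subset P$, let $f_K\colon r^{-1}(K)\to B$ be the projection, and put
$E_K=f_K^*E$.

To a simplex $(M,\varphi)$ of $\calS(p)$ assign
\[N=D\times M\to\Delta^k\times D\times B\xrightarrow{\id\times r}\Delta^k\times P.\]
This is a bundle of compact manifolds. Indeed, over a closed star in $P$ the bundle
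$r$ is trivial with contractible total space, so the first map is a trivial bundle
there as well. Choose $u\colon T\to\calS(p)$ and flat structures $\theta$ as in
Proposition \ref{prop:flat}. Each subcomplex $K$ then gives a family
\[\xi_K=\bigl(N_K/\theta\leftarrow N_K\to E_K\bigr)\]
over $\simp T$. The three spaces are homeomorphic to manifold bundles over finite
complexes, so they are compact ENRs. The right-hand map is a homotopy equivalence
because $\varphi$ is one on fibers.

Push $\tau(\xi_K)$ forward along $E_K\to E$. By \eqref{eq:detect}, the result is
$u^*t(K)$ for a unique $t(K)\in G$. The $\xi_K$ are subfamilies of $\xi_P$, and
$K\mapsto\xi_K$ preserves unions and intersections. So Proposition \ref{prop:add}
gives
\begin{equation}\label{eq:val}
t(\emptyset)=0,\qquad t(K\cup L)+t(K\cap L)=t(K)+t(L).
\end{equation}

If $r^{-1}(K)$ is a manifold, then (T1), applied to $\alpha_{f_K}\circ u$, shows that
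$t(K)=e(r^{-1}(K),f_K)$. This applies to $K=P$. It also applies to each simplex
$\sigma$, for which $r^{-1}(\sigma)$ is a disc. By Lemma \ref{lem:disc},
\[t(P)=e(B,\id)\qquad\text{and}\qquad t(\sigma)=\gamma.\]

The function $K\mapsto\chi_e(K)\cdot\gamma$ also satisfies \eqref{eq:val} and has the
value $\gamma$ on simplices. A non-empty subcomplex that is not a simplex is the
union of two smaller subcomplexes. Hence the two functions agree, by induction on the
number of simplices. For $K=P$ this says that $e(B,\id)=\chi_e(B)\cdot\gamma$.
\end{proof}

\subsection{The tangent bundle}
For a $k$-simplex $(M,\varphi)$ of $\calS(p)$, let $M^\circ$ be the union of the
interiors of the fibers of $M\to\Delta^k$. It is a bundle of manifolds without
boundary over $\Delta^k\times B^\circ$, where $B^\circ$ is the interior of $B$. Write
$q\colon M^\circ\to B^\circ$ for the projection, so that $q=p\circ\varphi$. The maps
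$\varphi$ induce a homotopy equivalence
\begin{equation}\label{eq:taut}
\hocolim_{\simp\calS(p)}M^\circ\xrightarrow{\ \simeq\ }\calS_\infty(p)\times E.
\end{equation}
Consider the two fiberwise tangent microbundles
\[M^\circ\times_{\Delta^k\times B^\circ}M^\circ\to M^\circ
\qquad\text{and}\qquad
M^\circ\times_{\Delta^k}M^\circ\to M^\circ.\]
Both are compatible with simplicial operators, and both gain a trivial line bundle
under stabilization. So they define stable microbundles on the source of
\eqref{eq:taut}. The adjoints of their classifying maps are $T^v$ and
$T^v\circ\alpha$, respectively.

\begin{prop}\label{prop:tangent}
$T^v\circ\alpha\simeq T^v+p^*TB\colon\calS_\infty(p)\to\map(E,B\TOP)$.
\end{prop}

\begin{proof}
We use the deformation from \cite[\S8]{Ste12}. Since $B^\circ$ is an ENR, there are an
open neighborhood $U$ of the diagonal in $B^\circ\times B^\circ$ and a homotopy
$h_t\colon U\to B^\circ$ with
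\[h_0(x,y)=y,\qquad h_1(x,y)=x,\qquad h_t(x,x)=x.\]
Let $\Xi$ be the space of all $(m,t,y,m')$ such that $m,m'\in M^\circ$ lie over the
same point of $\Delta^k$, and
\[t\in I,\qquad(q(m),y)\in U,\qquad q(m')=h_t(q(m),y).\]
It projects to $M^\circ\times I$, with section $(m,t)\mapsto(m,t,q(m),m)$. In a local
trivialization of $M^\circ$ with fiber $Q$, the point $m'$ is determined by $m$, $t$,
$y$ and its own $Q$-coordinate. So near the section, $\Xi$ is locally a pull-back of
the tangent microbundle of $B^\circ\times Q$. Hence it is a microbundle.

At $t=0$ we have $y=q(m')$, and $\Xi$ is a neighborhood of the diagonal in
$M^\circ\times_{\Delta^k}M^\circ$. At $t=1$ we have $q(m')=q(m)$, and $\Xi$ is the
Whitney sum of $q^*TB$ with $M^\circ\times_{\Delta^k\times B^\circ}M^\circ$. The
homotopy $h$ was chosen independently of $M$. Therefore $\Xi$ is compatible with
simplicial operators and gains a trivial line bundle under stabilization. It thus
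defines a stable microbundle on the product of the source of \eqref{eq:taut} with
$I$. Its classifying map gives the required homotopy.
\end{proof}

Theorem \ref{thm:torsion} and Proposition \ref{prop:tangent} together prove Theorem
\ref{thm:main}.

\appendix

\section{A lemma on disc bundles}

Here we prove the lemma that replaces a triangulation of $B$.

\begin{lem}\label{lem:refiber}
For every compact manifold $B$ there is a disc $D$ such that $D\times B$ is the total
space of a disc bundle over a finite simplicial complex.
\end{lem}

\begin{proof}
By \cite[Essay III, \S4]{KS77} there is a closed disc bundle $\nu\colon P\to B$ whose
total space can be triangulated, namely a normal disc bundle in a Euclidean space of
high dimension. Write $\oplus$ for the fiber product of disc bundles. It suffices to
find a disc bundle $\eta$ over $B$ such that $\nu\oplus\eta$ is trivial. The total
space of $\nu\oplus\eta$ is then $D\times B$, and it is also the total space of the
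pull-back of $\eta$ to $P$.

As $B\simeq P$, it is enough to find such an inverse for every disc bundle $\nu$ over
a finite CW complex $X$. We argue as in \cite[\S4]{Mil64}, by induction on the cells.
Over the $0$-skeleton there is nothing to prove. Let $X=X'\cup e^k$, and let $\eta$
be an inverse of $\nu$ over $X'$. The bundle $\nu$ is trivial on the attaching sphere
of $e^k$. So after adding a trivial bundle, $\eta$ is trivial there too, and it
extends over $X$. Then $\nu\oplus\eta$ is trivial over $X'$, hence pulled back from
$X/X'=S^k$.

We are left with a bundle over $S^k$, given by a clutching function
$g\colon S^{k-1}\to\Homeo(I^d)$. We may assume that $d$ is even. The interchange $w$
of the two factors of $I^d\times I^d$ is then radially conjugate to a rotation of the
round disc, so it is isotopic to the identity. Hence
\[g\times g^{-1}=(g\times\id)\circ w\circ(g\times\id)^{-1}\circ w^{-1}\]
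is null-homotopic, and the bundle with clutching function $g^{-1}$ is an inverse.
\end{proof}

\end{document}
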